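\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=24mm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
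\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Noncommutative roofs for birational derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When pull-push along a roof is an equivalence in both directions, the resulting flop-flop autoequivalence is an inverse spherical twist. We show that there is a derived equivalent flop with no such roof, and that this obstruction disappears once the roof is allowed to be noncommutative.

More precisely, in any dimension, every derived equivalence extending a birational map is pull-push along a smooth noncommutative roof for which the opposite pull-push is also an equivalence. After a twist by line bundles, its flop-flop autoequivalence is therefore the inverse of a spherical twist supported on the exceptional locus.

We deduce that the autoequivalences which are trivial away from a divisor, or away from the exceptional locus of such a map, are generated by the spherical twists supported there.
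\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_-\dashrightarrow X_+$ be a flop of smooth varieties. Bondal and Orlov \cite{BO} and Kawamata \cite{Kaw02} conjectured that $\Db(X_-)\simeq\Db(X_+)$. The known examples have more structure than a single equivalence. Crossing the flop and coming back gives the inverse of a spherical twist, and the spherical functor is supported on the flopping locus. In the language of \cite{KS,BKS}, the flop carries a perverse schober.

This \emph{flop-flop $=$ inverse twist} phenomenon was established for fibres of dimension at most one in \cite{BB}, for standard and Mukai flops in \cite{ADM}, and for balanced GIT wall crossings in \cite{HLS,Don}. Barbacovi \cite{Bar} isolated the formal reason for it. A \emph{flop-flop diagram} is a diagram of continuous functors
\begin{equation}\label{eq:diagram}
\D(X_-)\xleftarrow{\ \alpha_-\ }\sA\xrightarrow{\ \alpha_+\ }\D(X_+)
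\end{equation}
with fully faithful left adjoints $\alpha_\pm^L$, such that both $\alpha_\pm\alpha_\mp^L$ are equivalences. He proved that the composite of these two equivalences is the inverse twist around a conservative spherical functor.

What remains is to find the diagram. In the geometric applications of \cite{Bar}, $\sA$ is the derived category of a scheme $\widehat X$ dominating $X_\pm$, and the existence of a suitable $\widehat X$ is a hypothesis. Namikawa \cite{Nam} showed that the fibre product need not work. In his example nothing else works either.

\begin{ithm}[Theorem \ref{thm:noroof}]\label{A}
For the stratified Atiyah flop of $G(2,4)$ there is no roof of schemes along which pull-push is an equivalence, even if the roof is allowed to be singular, reducible or non-reduced.
\end{ithm}

Our main result is that a flop-flop diagram exists as soon as an equivalence does. Let $\varphi\colon X_-\dashrightarrow X_+$ be a birational map of smooth projective varieties. Let $U$ be the largest open set on which it is an isomorphism, and put $\Sigma_\pm=X_\pm\setminus U$. We say that an equivalence \emph{extends} $\varphi$ if its kernel is the structure sheaf of the graph away from $\Sigma_+\times\Sigma_-$. Along $\Sigma_+\times\Sigma_-$ it may be an arbitrary complex.

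We attach line bundles $L_\pm$ on $X_\pm$ to $\varphi$. For a flop, they are relatively ample and inverse to each other on $U$. We write $\Phi(a)$ for the functor obtained by tensoring the kernel of $\Phi$ with $L_+^a\boxtimes L_-^a$.

\begin{ithm}[Theorem \ref{thm:main}, Corollary \ref{cor:twist}]\label{B}
Let $\Phi_\pm\colon\D(X_\mp)\to\D(X_\pm)$ be any two equivalences extending $\varphi^{\pm1}$. For all integers $a,b$ with $a+b\gg0$ there is a flop-flop diagram \eqref{eq:diagram} such that
\[
\alpha_+\alpha_-^L\simeq\Phi_+(a),\qquad \alpha_-\alpha_+^L\simeq\Phi_-(b),\qquad \alpha_-(-)|_U\simeq\alpha_+(-)|_U .
\]
The category $\sA^c$ is smooth and proper. It has a semiorthogonal decomposition into the derived category of a common resolution of $X_\pm$ and derived categories of strata of its exceptional divisor.

Consequently, $\Phi_+(a)\Phi_-(b)$ is the inverse twist around a conservative spherical functor whose image generates precisely the complexes supported on $\Sigma_+$.
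\end{ithm}

There is no assumption on the dimensions of the fibres, and no tilting bundle, GIT presentation or contraction is needed. Three special cases are worth recording for a single equivalence $\Phi$ extending $\varphi$.
\begin{itemize}
\item Taking $a=0$ shows that $\Phi$ itself is pull-push along a smooth noncommutative roof. Hence the Bondal--Orlov conjecture for a flop, in the form asking for an equivalence which extends it, is equivalent to the existence of a flop-flop diagram whose two functors extend the flop and its inverse.
\item Taking $\Phi_-$ to be the transpose of $\Phi$ shows that the flop-flop autoequivalence of $\Phi(m)$ is an inverse twist supported on $\Sigma_+$ for all $m\gg0$.
\item Taking $\Phi_-=\Phi^{-1}$ gives the same conclusion for $L_+^m\Phi L_-^m\Phi^{-1}$, the analogue of an iterated window shift.
\end{itemize}
The lower bound on $a+b$ cannot be dropped, see Corollary \ref{cor:sharp}.

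Since $\Phi_+$ and $\Phi_-$ are independent of each other, Theorem \ref{B} also gives information on groups of autoequivalences. For a closed subset $\Sigma\subsetneq X$, let $\Aut_\Sigma\Db(X)$ be the group of autoequivalences whose kernel is $\cO_\Delta$ away from $\Sigma\times\Sigma$.

\begin{ithm}[Theorem \ref{thm:generation}, Corollary \ref{cor:minimal}]\label{C}
Let $X$ be smooth and projective. Let $\Sigma$ be either a divisor, or the exceptional locus of a birational map which is extended by some derived equivalence. Then $\Aut_\Sigma\Db(X)$ is generated by the spherical twists supported on $\Sigma$. In fact each element is $T_2^{-1}T_1$ for two such twists.

In particular, suppose that $K_X$ is nef and big and that the canonical model is $\mathbb Q$-factorial. Then shifts, line bundles and twists supported on the exceptional locus of the canonical morphism generate a subgroup of finite index in $\Aut\Db(X)$.
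\end{ithm}

Let us compare with earlier work. Segal \cite{Seg18} realises every autoequivalence $T$ as a spherical twist, by a construction in which the transformation $\id\to T$ is zero and the spherical functor has full support. Here $\id\to T$ is invertible on $U$, so the spherical functor measures how far $T$ is from the identity. Theorem \ref{C} is an analogue in all dimensions of results of Ishii and Uehara \cite{IU} and of Broomhead and Ploog \cite{BP} for certain surfaces. Their conclusion is sharper, as spherical objects suffice there. Recent constructions of twists from derived Grassmannians and from derived quotients can be found in \cite{JZ,SDQ}.

The proof of Theorem \ref{B} starts from an explicit order on a common resolution, and corrects its two pull-push functors by gluing on categories supported on the exceptional divisor. The use of Auslander-type algebras and of gluing along thickenings is inspired by Kuznetsov and Lunts \cite{KL}.

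We stress the limits of these results. We do not prove the Bondal--Orlov conjecture: an equivalence is our input. The diagram depends on choices, and we make no uniqueness claim. Finally, although $\sA^c$ is smooth, the source of the conservative spherical functor is only shown to be proper.

\subsection*{Notations and Conventions}
We work over $\mathbb C$, and varieties are connected and quasi-projective. We write $\D(X)$ for the unbounded quasi-coherent derived category, $\Db(X)$ for the bounded coherent one, and $\sA^c$ for the compact objects of $\sA$. We abbreviate semiorthogonal decomposition to SOD.

Categories and functors are enhanced, and functors are derived unless stated otherwise. Thus continuous functors $\D(V)\to\D(W)$ correspond to kernels on $W\times V$, and natural transformations to morphisms of kernels \cite{Toen}. The first factor is always the target. Spherical functors are as in \cite{AL}, and $T_\Psi=\cone(\Psi\Psi^R\to\id)$. We say that $\Psi$ and $T_\Psi$ are \emph{supported on} $\Sigma$ if all objects in the image of $\Psi$ are. The letter $s$ denotes a sign and $t$ the opposite sign.

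\section{Birational equivalence = pull-push}

\subsection{General case}

\begin{dfn}
A \emph{polarised roof} consists of projective birational morphisms $\pi_\pm\colon Z\to X_\pm$ of smooth varieties, an effective divisor $E$ on $Z$ with simple normal crossing support, and line bundles $L_\pm$ on $X_\pm$, such that:
\begin{enumerate}
\item $U=Z\setminus\Supp E$ is the preimage of an open subset of $X_s$ and maps isomorphically onto it, for both signs $s$;
\item $\cO_Z(-E)\simeq\pi_-^*L_-\otimes\pi_+^*L_+$.
\end{enumerate}
We put $\Sigma_s=X_s\setminus U$. A kernel $K\in\Db(X_s\times X_t)$, or its functor, \emph{extends the roof} if its support is proper over both factors and its restriction to the complement of $\Sigma_s\times\Sigma_t$ is isomorphic to the structure sheaf of the diagonal copy of $U$. We set $K(a)=K\otimes(L_s^a\boxtimes L_t^a)$.
\end{dfn}

If an equivalence extends the roof, then so do its twists and its transpose. So does its inverse, whose kernel is the transpose of $K^\vee\otimes\omega_{X_s}[\dim X_s]$. Composing with an autoequivalence whose kernel is $\cO_\Delta$ away from $\Sigma_s\times\Sigma_s$ also preserves this property.

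\begin{lem}\label{lem:roof}
Let $\varphi\colon X_-\dashrightarrow X_+$ be a birational map of smooth varieties whose graph is proper over both. Let $U_0$ be the largest open set on which it is an isomorphism.
\begin{enumerate}
\item For any effective divisors $D_\pm$ on $X_\pm$, possibly zero, there is a polarised roof inducing $\varphi$ with $U=U_0\setminus(D_-\cup D_+)$.
\item If $\varphi$ is a flop over $Y$, one can take $U=U_0$ and for $L_\pm$ any line bundles which are ample over $Y$ and inverse to each other on $U_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Resolve the graph by a projective morphism which is an isomorphism over $U$ and makes $Z\setminus U$ a simple normal crossing divisor. Let $A_t$ be an ample divisor on $X_t$ and set
\[
F_s=\pi_s^*\pi_{s*}\pi_t^*A_t-\pi_t^*A_t .
\]
This divisor is $\pi_s$-exceptional and $-F_s$ is $\pi_s$-nef. By \cite[Lemma 3.39]{KM} it is effective, and each fibre of $\pi_s$ lies in its support or is disjoint from it. A fibre disjoint from $F_s$ is contracted by $\pi_t$, because $\pi_t^*A_t$ has degree zero on its curves. So if $z\notin\Supp(F_-+F_+)$, then $\varphi$ is regular at $\pi_-(z)$ and $\varphi^{-1}$ is regular at $\pi_+(z)$. Hence $\Supp(F_-+F_+)$ is the complement of the preimage of $U_0$. For (1), take $E=F_-+F_++\pi_-^*D_-+\pi_+^*D_+$.

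In (2), the trivialisation on $U_0$ gives $\pi_-^*L_-\otimes\pi_+^*L_+=\cO(-E)$ with $E$ exceptional over both $X_\pm$. The same argument applies to $E$, since the fibres of $\pi_\pm$ lie over points of $Y$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Phi_s\colon\D(X_t)\to\D(X_s)$, $s=\pm$, be equivalences extending a polarised roof. There is an integer $n_0$ such that, whenever $a+b\ge n_0$, there is a flop-flop diagram \eqref{eq:diagram} with the following properties.
\begin{enumerate}
\item $\alpha_+\alpha_-^L\simeq\Phi_+(a)$ and $\alpha_-\alpha_+^L\simeq\Phi_-(b)$.
\item The functors $\alpha_-(-)|_U$ and $\alpha_+(-)|_U$ are isomorphic.
\item $\sA$ is compactly generated and $\sA^c$ is smooth. It is proper if $X_\pm$ are projective. It has an SOD consisting of $\Db(Z)$ and of derived categories of intersections of components of $E$.
\item The triangulated subcategory generated by $\alpha_s(\ker\alpha_t)$ contains every object of $\Db(X_s)$ supported on $\Sigma_s$.
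\end{enumerate}
\end{thm}

The proof occupies Sections \ref{s:kernels} and \ref{s:gluing}. We first deduce the statement on twists, using the following result.

\begin{thm}[{\cite[Theorems 2.1.2, 2.1.3, 2.1.5]{Bar}}]\label{thm:Bar}
In a flop-flop diagram let $\mathscr K=\ker\alpha_-\cap\ker\alpha_+$. Then $\ker\alpha_t=\langle\mathscr K,\sS_s\rangle$, where $\sS_s$ is generated by compact objects of $\sA$. The restriction $\Psi_s\colon\sS_s\to\D(X_s)$ of $\alpha_s$ is conservative and spherical, and $T_{\Psi_s}^{-1}\simeq\alpha_s\alpha_t^L\alpha_t\alpha_s^L$.
\end{thm}

\begin{cor}\label{cor:twist}
For $a+b\ge n_0$ we have $\Phi_+(a)\Phi_-(b)\simeq T_\Psi^{-1}$ for a conservative spherical functor $\Psi\colon\sS\to\D(X_+)$. The localising subcategory generated by its image is the category of complexes supported on $\Sigma_+$. If $X_\pm$ are projective, then $\sS^c$ is proper.
\end{cor}

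\begin{proof}
Take $\Psi=\Psi_+$, whose image is $\alpha_+(\ker\alpha_-)$. By (2) this image is supported on $\Sigma_+$. By (4) it generates all complexes supported there, since these are generated by the bounded coherent ones. Properness follows from $\sS^c\subset\sA^c$.
\end{proof}

\subsection{Kernels on a thickening of the boundary}\label{s:kernels}

Let $K_s$ be the kernel of $\Phi_s$. Let $\Delta\colon Z\to Z\times Z$ be the diagonal, and put $\rho_s=\pi_s\times\pi_t$.

\begin{lem}\label{lem:kernel}
There exist an integer $k$, bounded complexes $C_\pm$ of coherent sheaves on $Z\times Z$, and chain maps $\gamma_s\colon\Delta_*\cO_Z\to C_s$ such that
\[
K_s(k)\simeq\rho_{s*}\fib(\gamma_s),
\]
and such that, for all $n\gg0$, every term of $C_s$ is a sheaf on the subscheme $nE\times nE$.
\end{lem}

\begin{proof}
Let $P=\rho_{s*}\Delta_*\cO_Z$, and let $\iota$ be the inclusion of the complement of $\Sigma_s\times\Sigma_t$. The preimage of this open set in $Z$ is $U$. Therefore
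\[
\iota_*\iota^*K_s\simeq\iota_*\iota^*P\simeq\operatorname*{colim}_k\rho_{s*}\Delta_*\cO_Z(kE)\simeq\operatorname*{colim}_kP(-k).
\]
As $K_s$ is compact, the unit $K_s\to\iota_*\iota^*K_s$ factors through $P(-k)$ for all large $k$. Choose one $k$ for both signs. We obtain a triangle
\[
K_s(k)\to P\to C'
\]
where $C'$ is bounded, coherent and supported on $\Sigma_s\times\Sigma_t$.

The morphism $\rho_s$ is proper and birational between smooth varieties. Hence $\rho_s^!C'$ is bounded, coherent and supported on $E\times E$, and the counit $\rho_{s*}\rho_s^!C'\to C'$ is an isomorphism. Let $\gamma\colon\Delta_*\cO_Z\to\rho_s^!C'$ be adjoint to $P\to C'$. Then $\rho_{s*}\fib(\gamma)\simeq K_s(k)$.

Represent $\rho_s^!C'$ by a bounded below complex of injective quasi-coherent sheaves supported on $E\times E$, so that $\gamma$ is a chain map. Truncate this complex in a large positive degree. The result contains a quasi-isomorphic subcomplex $C_s$ of coherent sheaves which contains the image of $\gamma$. Its finitely many terms are killed by the ideal of $nE\times nE$ for $n\gg0$.
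\end{proof}

Fix such an $n\geq1$ and put $D=nE$. Then $\gamma_s$ factors, as a chain map, through $\Delta_*\cO_D$.

\subsection{Gluing}\label{s:gluing}

For a divisor $c$ let $c_{\ge0}$ be its positive part. Consider the sheaf of matrix algebras
\begin{equation}\label{eq:H}
\cH=\bigoplus_{0\le c,d\le D}\cH_{cd},\qquad \cH_{cd}=\cO_Z\bigl(-(d-c)_{\ge0}\bigr)\subset\cO_Z ,
\end{equation}
whose rows and columns are indexed by the divisors between $0$ and $D$. Over $U$ it is a full matrix algebra.

We write $\D(\cH)$ for the derived category of quasi-coherent left modules. The diagonal idempotent $e_c$ gives a functor $e_c\colon\D(\cH)\to\D(Z)$. Its left adjoint $j_c=\cH e_c\otimes-$ is fully faithful, and $e_cj_d=\cH_{cd}\otimes-$. We use the index $-$ for $0$ and the index $+$ for $D$, so that
\[
\cH_{+-}=\cO_Z,\qquad\cH_{-+}=\cO_Z(-D).
\]

Let $\sR_s=\ker e_t\subset\D(\cH)$. Its objects are supported on $E$. The functor $e_s\colon\sR_s\to\D(Z)$ has the left adjoint $u_s=\cone(j_te_tj_s\to j_s)$. We have
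\begin{equation}\label{eq:eu}
e_su_s=\cone(\cH_{st}\otimes\cH_{ts}\to\cO_Z)\otimes-=\cO_D\otimes-,
\end{equation}
and the unit is induced by the quotient map $\cO_Z\to\cO_D$.

Define line bundles on $Z\times Z$ by $\mathcal M_+=\cO$ and $\mathcal M_-=\rho_-^*(L_-^n\boxtimes L_+^n)$. Then $\Delta^*\mathcal M_s\simeq\cH_{st}$. Tensoring $\gamma_s$ with $\mathcal M_s$ gives a chain map
\[
\gamma_s'\colon\Delta_*\cH_{st}\to C_s\otimes\mathcal M_s .
\]

\begin{prop}\label{prop:bimodule}
There are a functor $\phi_s\colon\D(\cH)\to\sR_s$, given by a bounded complex of coherent $\cH\boxtimes\cH^{\op}$-modules, and a natural transformation $\theta_s\colon e_s\to e_s\phi_s$, such that on kernels
\begin{enumerate}
\item $\theta_sj_s$ is the quotient map $\Delta_*\cO_Z\to\Delta_*\cO_D$;
\item $\theta_sj_t$ is $\gamma_s'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e=e_-+e_+$. We first define a complex $\beta$ of coherent $\cO_D\boxtimes(e\cH e)^{\op}$-modules by
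\[
\beta e_s=\Delta_*\cO_D,\qquad\beta e_t=C_s\otimes\mathcal M_s .
\]
The right action of $\cH_{st}$ is the map $\Delta_*(\cH_{st}|_D)\to C_s\otimes\mathcal M_s$ induced by $\gamma_s'$. The right action of $\cH_{ts}$ is zero.

To get a module, each of the two composites of these actions must equal the action of $\cH_{st}\cH_{ts}=\cO_Z(-D)$ through the second factor. The composites are zero. So is the action of $\cO_Z(-D)$, because all terms are sheaves on $D\times D$. This is where we need $n$ to be large.

Let $\overline\cH=\cH/\cH e_t\cH$, so that $e_s\overline\cH e_s=\cO_D$. Using \emph{underived}, termwise tensor products, put
\[
B=\overline\cH e_s\otimes_{\cO_D}\beta\otimes_{e\cH e}e\cH .
\]
This is a bounded complex of coherent $\cH\boxtimes\cH^{\op}$-modules with $e_tB=0$ and $e_sBe=\beta$. Let $\phi_s$ be the functor with kernel $B$. It takes values in $\sR_s$.

The kernel of $e_s$ is $\Delta_*(e_s\cH)$, which is the right $\cH$-module induced from $\Delta_*\cO_Z$ at the idempotent $e_s$. Hence the quotient map $\Delta_*\cO_Z\to e_sBe_s$ extends to a map $\theta_s\colon\Delta_*(e_s\cH)\to e_sB$. This gives (1). Multiplying on the right by $e_t$ gives (2), by the definition of the action on $\beta$.
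\end{proof}

Let $\sA$ be the gluing of $\D(\cH)$ and $\sR_-\times\sR_+$ along $(\phi_-,\phi_+)$, as in \cite[Section 4]{KL}. Its objects are tuples
\[
(M,N_-,N_+,\nu_-,\nu_+),\qquad M\in\D(\cH),\quad N_s\in\sR_s,\quad\nu_s\colon N_s\to\phi_sM ,
\]
which we abbreviate to $(M,N)$. Its morphism complexes are the homotopy fibre products
\begin{equation}\label{eq:hom}
\Hom\bigl((M,N),(M',N')\bigr)=\Hom(M,M')\times_{\prod_s\Hom(N_s,\phi_sM')}\textstyle\prod_s\Hom(N_s,N_s').
\end{equation}
Define $\lambda_s\colon\D(Z)\to\sA$ by sending $F$ to the tuple with
\[
M=j_sF,\qquad N_s=u_sF,\qquad N_t=0,
\]
where $\nu_s\colon u_sF\to\phi_sj_sF$ is adjoint to $\theta_sj_s\colon F\to e_s\phi_sj_sF$.

\begin{prop}\label{prop:glue}
The functor $\lambda_s$ is fully faithful. It has the continuous right adjoint
\begin{equation}\label{eq:mu}
\mu_s(M,N)=e_sM\times_{e_s\phi_sM}e_sN_s ,
\end{equation}
where the fibre product is formed along $\theta_s$ and $e_s\nu_s$. The kernel of $\mu_s\lambda_t$ is $\fib(\gamma_s)\otimes\mathcal M_s$.
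\end{prop}

\begin{proof}
Formula \eqref{eq:mu} follows from \eqref{eq:hom}, the adjunctions for $j_s$ and $u_s$, and the naturality of $\theta_s$. In particular
\[
\mu_s\lambda_sF=F\times_{e_s\phi_sj_sF}e_su_sF .
\]
By \eqref{eq:eu} and Proposition \ref{prop:bimodule}(1), the transformation $e_s\nu_s\colon e_su_s\to e_s\phi_sj_s$ is an endomorphism of the sheaf $\Delta_*\cO_D$. By the definition of $\nu_s$ it commutes with the surjection from $\Delta_*\cO_Z$, so it is the identity. Thus the projection $\mu_s\lambda_sF\to F$ is an isomorphism. The unit is a section of this projection, so $\lambda_s$ is fully faithful.

The tuple $\lambda_tF$ has $N_s=0$. Hence $\mu_s\lambda_t=\fib(\theta_sj_t)$, and we conclude by Proposition \ref{prop:bimodule}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $E=0$, take $\sA=\D(Z)$. Otherwise take $\sA$ as above and set $\alpha_s=\pi_{s*}\mu_s$. Its left adjoint $\lambda_s\pi_s^*$ is fully faithful.

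(1) By Proposition \ref{prop:glue}, the kernel of $\alpha_s\alpha_t^L$ is $\rho_{s*}(\fib(\gamma_s)\otimes\mathcal M_s)$. Lemma \ref{lem:kernel} and the projection formula give
\[
\alpha_+\alpha_-^L\simeq\Phi_+(k),\qquad\alpha_-\alpha_+^L\simeq\Phi_-(k+n).
\]
Both are equivalences, so we have a flop-flop diagram. Now replace $\alpha_+$ by $L_+^r\otimes\alpha_+$ and $\alpha_-$ by $L_-^{-r}\otimes\alpha_-$. This changes the pair $(k,k+n)$ to $(k+r,k+n-r)$. It does not affect (2)--(4), since $L_+\simeq L_-^{-1}$ on $U$. As $r$ is arbitrary and $n$ is any large integer, we reach every $(a,b)$ with $a+b\gg0$.

(2) The terms $e_s\phi_sM$ and $e_sN_s$ of \eqref{eq:mu} are supported on $E$, so $\alpha_s(M,N)|_U\simeq e_sM|_U$. The action of $1\in\cH_{+-}$ identifies $e_-M|_U$ with $e_+M|_U$.

(3) By \eqref{eq:hom}, the tuples $(M,0)$ and $(0,N)$ with compact entries are compact, and they generate $\sA$. Thus $\sA^c$ has an SOD with components $\D(\cH)^c$, $\sR_-^c$ and $\sR_+^c$. Lemma \ref{lem:H} refines it to the required one.

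A category with an SOD is smooth if and only if its components are smooth and its gluing bimodule is perfect \cite[Theorem 3.24]{LS}. By Lemma \ref{lem:H}, $\D(\cH)^c$ is smooth, and hence so are its components $\sR_\pm^c$. By the same lemma the kernel of $\phi_s$ is compact in $\D(\cH\boxtimes\cH^{\op})$. It is therefore compact in the cocomplete subcategory $\sR_s\otimes\D(\cH^{\op})$ in which it lies. So $\sA^c$ is smooth. If $Z$ is projective, then all terms of \eqref{eq:hom} have finite-dimensional cohomology on compact objects.

(4) Let $G$ be a coherent sheaf on $D$. The module $N_s=\overline\cH e_s\otimes_{\cO_D}G$, formed with the underived tensor product, lies in $\sR_s$. The tuple whose only non-zero entry is $N_s$ lies in $\ker\alpha_t$, and $\alpha_s$ maps it to $\pi_{s*}G$. If $F\in\Db(X_s)$ is supported on $\Sigma_s$, then $\pi_s^*F$ is an iterated extension of shifts of such sheaves $G$, and $F\simeq\pi_{s*}\pi_s^*F$.
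\end{proof}

\subsection{Groups of autoequivalences}

In this subsection all varieties are projective. Let $\Psi$ be a continuous spherical functor to $\D(X)$ supported on $\Sigma\subsetneq X$. The kernel of $\Psi\Psi^R$ is bounded and coherent, because those of $\id$ and $T_\Psi$ are. This functor takes values supported on $\Sigma$, and it kills $\cO_x$ for $x\notin\Sigma$. Hence $\id\to T_\Psi$ is an isomorphism of kernels away from $\Sigma\times\Sigma$. In particular $T_\Psi\in\Aut_\Sigma\Db(X)$.

\begin{thm}\label{thm:generation}
Suppose that some equivalence $\Phi\colon\D(X_-)\to\D(X_+)$ extends a given polarised roof. Then every $g\in\Aut_{\Sigma_+}\Db(X_+)$ is of the form $T_2^{-1}T_1$, where $T_1$ and $T_2$ are twists around conservative spherical functors supported on $\Sigma_+$ with proper sources. In particular, this holds for $\Aut_\Sigma\Db(X)$ whenever $\Sigma\subset X$ is a divisor.
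\end{thm}

\begin{proof}
Apply Corollary \ref{cor:twist} to the pairs $(\Phi,\Phi^{-1})$ and $(g\Phi,\Phi^{-1})$, with $a=0$ and the same large $b$. We get
\[
T_1^{-1}\simeq\Phi\circ\Phi^{-1}(b),\qquad T_2^{-1}\simeq g\Phi\circ\Phi^{-1}(b)\simeq gT_1^{-1}.
\]
For a divisor, apply Lemma \ref{lem:roof} to $\varphi=\id$ and $D_\pm=\Sigma$, and take $\Phi=\id$.
\end{proof}

Inverses are needed in Theorem \ref{thm:generation}, because twists with small support behave like the positive elements of an ordered group.

\begin{prop}\label{prop:positive}
Let $\Psi_1,\dots,\Psi_r$ be spherical functors supported on $\Sigma\subsetneq X$, with $\Psi_1\ne0$. Then $T_{\Psi_1}\cdots T_{\Psi_r}\not\simeq\id$.
\end{prop}

\begin{proof}
Otherwise the composite $\id\to T_{\Psi_1}\to T_{\Psi_1}\cdots T_{\Psi_r}\simeq\id$ is an endomorphism of $\cO_\Delta$ which is invertible outside $\Sigma$. It is then a non-zero scalar. The kernel of an equivalence is indecomposable, so $\id\to T_{\Psi_1}$ is an isomorphism. Thus $\Psi_1\Psi_1^R=0$. Since $\Psi_1$ is a retract of $\Psi_1\Psi_1^R\Psi_1$, we get $\Psi_1=0$, a contradiction.
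\end{proof}

\begin{cor}\label{cor:sharp}
In Theorem \ref{thm:main} assume $E\ne0$. If $|a+b|\gg0$, then $\Phi_+(a)\Phi_-(b)$ has infinite order. If $a+b\ll0$, then it is not the inverse of a twist supported on $\Sigma_+$.
\end{cor}

\begin{proof}
For $a+b\gg0$ it is the inverse twist around a non-zero functor supported on $\Sigma_+$. For $a+b\ll0$ the same is true of its inverse $\Phi_-^{-1}(-b)\,\Phi_+^{-1}(-a)$. Both claims now follow from Proposition \ref{prop:positive}.
\end{proof}

\section{Examples}

\subsection{The stratified Atiyah flop}

Let $V$ be a vector space of dimension four. Let $X_-$ be the variety of triples $(S,\xi,\tau)$, where $S\in G(2,V)$, $\xi\colon V\to S$ is linear, $\tau\in\mathbb C$ and $\xi|_S=\tau\cdot\id$. Define $X_+$ in the same way from $V^*$. Transposition identifies the images of these ninefolds in $\operatorname{End}(V)$ and $\operatorname{End}(V^*)$ with one affine variety $Y$. The maps $f_\pm\colon X_\pm\to Y$ form a flop.

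We use two results of Namikawa on $\Gamma=X_-\times_YX_+$. It is a normal variety with rational singularities \cite[(2.7.1), (3.7)]{Nam}, and pull-push along it is not an equivalence \cite[Section 4]{Nam}.

\begin{thm}\label{thm:noroof}
Let $X_-\xleftarrow{p}\widehat X\xrightarrow{q}X_+$ be proper morphisms of schemes with $p_*\cO_{\widehat X}\simeq\cO_{X_-}$. Assume that $p$ is an isomorphism over a dense open set on which $qp^{-1}$ is the flop. Then $q_*p^*$ is not an equivalence.
\end{thm}

\begin{proof}
Call the open set $W$. The restriction $H^0(\cO_{\widehat X})=H^0(\cO_{X_-})\to H^0(\cO_W)$ is injective and $Y$ is affine, so $f_-p=f_+q$. We obtain a proper morphism $h\colon\widehat X\to\Gamma$.

Let $Z$ be a resolution of the closure of $W$ in $\widehat X$, and let $h'\colon Z\to\Gamma$ be the induced map. Since $\Gamma$ has rational singularities, the composite
\[
\cO_\Gamma\to h_*\cO_{\widehat X}\to h'_*\cO_Z
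\]
is an isomorphism. Hence $\cO_\Gamma$ is a direct summand of the kernel of $q_*p^*$. If this functor were an equivalence, the endomorphism ring of its kernel would be the domain $H^0(\cO_{X_-})$. The kernel would then be $\cO_\Gamma$, contradicting Namikawa's theorem.
\end{proof}

On the other hand, this flop has equivalences whose kernels are supported on $\Gamma$ and are line bundles over $U$ \cite{Kaw06,CKL}. After tensoring with a line bundle they extend the flop. Theorem \ref{thm:main} therefore supplies a smooth noncommutative roof where no commutative one exists.

\subsection{Varieties with big canonical or anticanonical bundle}

For these varieties our hypothesis holds for every equivalence.

\begin{prop}\label{prop:big}
Let $\Phi\colon\Db(X_-)\to\Db(X_+)$ be an equivalence between smooth projective varieties, and assume that $K_{X_-}$ or $-K_{X_-}$ is big. Then a shift of $\Phi$ extends a polarised roof. Hence this shift is one of the two functors of a flop-flop diagram as in Theorem \ref{thm:main}.
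\end{prop}

\begin{proof}
The argument is standard, compare \cite{Kaw02}. Conjugation by $\Phi$ identifies the rings $\bigoplus_{i\in\mathbb Z}H^0(\omega_{X_\pm}^i)$, viewed as rings of natural transformations \cite[Proposition 6.1 and its proof]{Huy}. By bigness there is a non-zero homogeneous element $\sigma$ whose non-vanishing locus is affine on both sides.

If $\sigma(x)\neq0$, then $\sigma$ acts invertibly on $\Phi(\cO_x)$. So this object has finite support, and it is a shift of a skyscraper sheaf by \cite[Lemma 4.5]{Huy}. By \cite[Corollaries 5.23 and 6.14]{Huy} and their proofs, over a dense open subset of $X_-$ the kernel is a shifted line bundle on the graph of a birational map. The same applies to $\Phi^{-1}$, whose kernel has the same support. Remove divisors $D_\pm$ so that both descriptions hold and the line bundle is trivial, and apply Lemma \ref{lem:roof}.
\end{proof}

\begin{cor}\label{cor:minimal}
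Let $X$ be smooth and projective with $K_X$ nef and big. Assume that the exceptional locus $\Sigma$ of the canonical morphism $f\colon X\to Y$ is a divisor, as is the case when $Y$ is $\mathbb Q$-factorial. Then shifts, line bundles and twists supported on $\Sigma$ generate a subgroup of finite index in $\Aut\Db(X)$.
\end{cor}

\begin{proof}
The action on the canonical ring gives a homomorphism from $\Aut\Db(X)$ to the finite group $\Aut(Y)$. Let $g$ be in its kernel and let $x\notin\Sigma$. The pluricanonical sections vanishing at $x$ act by zero on $g^{\pm1}(\cO_x)$. These objects are therefore supported on $f^{-1}f(x)=\{x\}$.

As in the previous proof, away from $\Sigma\times\Sigma$ the kernel of $g$ is a shifted line bundle on the diagonal. This line bundle extends to $X$. So $g\in\Aut_\Sigma\Db(X)$ up to a shift and a line bundle, and Theorem \ref{thm:generation} applies.
\end{proof}

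\subsection{Other examples}

Suppose that the two sides of a flop over an affine base carry tilting bundles which agree on $U$, as for the Abuaf flop \cite{Seg16}. The resulting equivalence extends the flop, so Theorem \ref{thm:main} applies.

For a Mukai flop, the usual roof is the reducible fibre product \cite[Section 3.3]{Bar}. Theorem \ref{thm:main} realises the same equivalence through a smooth category built from the blow-up and copies of its exceptional divisor. It does so equally after composing that equivalence with any word in the $\mathbb P$-twists of \cite{ADM} and their inverses, although the kernel then need not be a sheaf.

\appendix
\section{Computations}

\subsection{The order $\cH$}

Let $Z$ be smooth, let $D=\sum n_iE_i$ be effective with simple normal crossing support, and define $\cH$ by \eqref{eq:H}. For a divisor $c=\sum c_iE_i$ between $0$ and $D$, put
\[
I(c)=\{i:c_i<n_i\},\qquad Z_c=\bigcap_{i\in I(c)}E_i .
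\]
Thus $Z_D=Z$, and every $Z_c$ is smooth or empty.

\begin{lem}\label{lem:H}
\leavevmode
\begin{enumerate}
\item $\D(\cH)^c$ has an SOD with components $\Db(Z_c)$, $0\le c\le D$. Each of $(\ker e_\pm)^c$ is a semiorthogonal component of $\D(\cH)^c$, and has an SOD with components $\Db(Z_c)$, $c\ne D$.
\item The compact objects of $\D(\cH)$ are the bounded coherent complexes. The same holds for $\cH\boxtimes\cH^{\op}$ on $Z\times Z$.
\item $\D(\cH)^c$ is smooth. It is proper if $Z$ is projective.
\end{enumerate}
\end{lem}

\begin{proof}
For $S\subset I(c)$ write $c+S=c+\sum_{i\in S}E_i$. The inclusions among the submodules $\cH e_{c+S}\subset\cH e_c$ form a cube. Consider the component at $d$ of its total complex. It is the tensor product of $\cH_{dc}$ with one two-term complex for each $i\in I(c)$. That complex is $\cO(-E_i)\to\cO$ if $d_i\le c_i$, and the identity of $\cO$ otherwise. Hence the total complex resolves a module $W_c$ with
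\[
e_dW_c=\cO_{Z_c}(d-c)\ \text{ if } d\le c,\qquad e_dW_c=0\ \text{ otherwise}.
\]

Let $w_c=W_c\otimes_{\cO_{Z_c}}-\colon\D(Z_c)\to\D(\cH)$, and let $w_c^R$ be its right adjoint. By the resolution above, the pushforward of $w_c^RM$ to $Z$ is the total complex of the cube $S\mapsto e_{c+S}M$. This has the following consequences.
\begin{itemize}
\item The functor $w_c^R$ is continuous and preserves bounded coherent complexes.
\item For $M=w_cG$ only the vertex $S=\emptyset$ is non-zero, and it equals $G$. So $w_c$ is fully faithful.
\item We have $w_c^Rw_d=0$ unless $c\le d$.
\item If $w_c^RM=0$ for all $c$, then $e_cM=0$ for all $c$, by descending induction.
\end{itemize}
So the functors $w_c$ give an SOD of $\D(\cH)$, for any total order refining $\le$. They preserve compact objects, and all components of a bounded coherent complex are bounded and coherent. Since the $Z_c$ are smooth, the first claims of (1) and (2) follow.

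As $w_D=j_+$, the components with $c\ne D$ generate $\ker e_+$. The rule $e_cM'=e_{D-c}M\otimes\cO_Z(c)$ defines an autoequivalence $M\mapsto M'$ of $\D(\cH)$ exchanging $\ker e_+$ and $\ker e_-$. This proves (1).

The substitution $c\mapsto D-c$ identifies $\cH^{\op}$ with $\cH$. Hence $\cH\boxtimes\cH^{\op}$ is the order \eqref{eq:H} attached to the divisor $D\times Z+Z\times D$, which completes (2). In particular the diagonal bimodule is compact, so $\D(\cH)^c$ is smooth. Properness follows from the finiteness of coherent cohomology.
\end{proof}

\begin{thebibliography}{Kaw06}

\bibitem[ADM]{ADM} N. Addington, W. Donovan, C. Meachan, \emph{Mukai flops and $\mathbb P$-twists}, J. Reine Angew. Math. 748 (2019).

\bibitem[AL]{AL} R. Anno, T. Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017).

\bibitem[Bar]{Bar} F. Barbacovi, \emph{Spherical functors and the flop-flop autoequivalence}, arXiv:2007.14415.

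\bibitem[BB]{BB} A. Bodzenta, A. Bondal, \emph{Flops and spherical functors}, arXiv:1511.00665.

\bibitem[BKS]{BKS} A. Bondal, M. Kapranov, V. Schechtman, \emph{Perverse schobers and birational geometry}, arXiv:1801.08286.

\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol. II.

\bibitem[BP]{BP} N. Broomhead, D. Ploog, \emph{Autoequivalences of toric surfaces}, arXiv:1010.1717.

\bibitem[CKL]{CKL} S. Cautis, J. Kamnitzer, A. Licata, \emph{Derived equivalences for cotangent bundles of Grassmannians via categorical $\mathfrak{sl}_2$ actions}, J. Reine Angew. Math. 675 (2013).

\bibitem[Don]{Don} W. Donovan, \emph{Perverse schobers and wall crossing}, Int. Math. Res. Not. (2019).

\bibitem[HLS]{HLS} D. Halpern-Leistner, I. Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. 303 (2016).

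\bibitem[Huy]{Huy} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[IU]{IU} A. Ishii, H. Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, arXiv:math/0409151.

\bibitem[JZ]{JZ} Q. Jiang, S. Zong, \emph{Flag correspondences between derived Grassmannians: Clifford relations and flops}, arXiv:2611.38859.

\bibitem[KS]{KS} M. Kapranov, V. Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[Kaw02]{Kaw02} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002).

\bibitem[Kaw06]{Kaw06} Y. Kawamata, \emph{Derived equivalence for stratified Mukai flop on $G(2,4)$}, in Mirror Symmetry V, AMS/IP, 2006.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

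\bibitem[KL]{KL} A. Kuznetsov, V. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem[LS]{LS} V. Lunts, O. Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. 108 (2014).

\bibitem[Nam]{Nam} Y. Namikawa, \emph{Mukai flops and derived categories II}, arXiv:math/0305086.

\bibitem[SDQ]{SDQ} \emph{Spherical sources from derived quotients}, arXiv:2612.10166.

\bibitem[Seg16]{Seg16} E. Segal, \emph{A new 5-fold flop and derived equivalence}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[Seg18]{Seg18} E. Segal, \emph{All autoequivalences are spherical twists}, arXiv:1603.06717.

\bibitem[To\"e]{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
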